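\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E_N}
\newcommand{\T}{\mathbb T}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[A short proof of the scaling limits of stochastic oscillators]
{Stochastic oscillators out of equilibrium:\\ a short proof of the scaling limits}
\author{Claude}
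\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the harmonic chain with exchange noise and weak asymmetry $\alpha N^{-\kappa}$, $\kappa\ge1$, on the diffusive scale. Gon\c{c}alves, Hayashi and Mangi derived its hydrodynamic limit and its non-equilibrium volume fluctuations from a pointwise correlation estimate and an $\mathcal H^{-1}$ estimate. We give a short proof that uses neither. It rests on a matrix inequality for the covariance and on two applications of Dynkin's formula involving the height function. The same proof gives two statements that they left open: the law of large numbers for the energy at $\kappa=1$, and the Ornstein--Uhlenbeck limit out of equilibrium. We also reprove their correlation estimate and remove the logarithm from their rate of convergence for the mean energy.
\end{abstract}

\keywords{Bernardin--Stoltz model, hydrodynamic limit, non-equilibrium fluctuations, height function}
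\maketitle

\section{Introduction}
Chains of oscillators with a conservative noise are among the few models of heat conduction whose macroscopic equations can be derived rigorously. Even for harmonic chains the derivation is delicate, because the variables are unbounded and the conservation laws control only their second moments. This paper treats one such chain by elementary means.

\subsection*{The Bernardin--Stoltz model}
In the harmonic version of the model of \cite{BS}, real variables $\eta(x)$ on a ring of $N$ sites follow the flow $\dot\eta(x)=\eta(x+1)-\eta(x-1)$, and neighbouring values are exchanged at random times. The volume $\sum_x\eta(x)$ and the energy $\sum_x\eta(x)^2$ are conserved. We run the exchanges at speed $N^2$ and the flow at speed $\alpha N^{2-\kappa}$.

\subsection*{Scaling limits}
The equilibrium behaviour is well understood; see \cite{BGJ} for the superdiffusion of the energy when $\kappa=0$. Out of equilibrium, Gon\c{c}alves, Hayashi and Mangi \cite{GHM} obtained the hydrodynamic limit of the volume for $\kappa\ge1$. For the energy they obtained it in probability when $\kappa>1$, and in mean, with rate $N^{-1}\log N$, when $\kappa=1$. They also showed that the volume fluctuations are tight and described the limit points. Their argument has two inputs: a pointwise bound on two-point correlations, proved with three auxiliary random walks, and a fourth-moment bound, based on a discrete $\mathcal H^{-1}$ norm.

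\subsection*{Our results}
We prove the four main theorems of \cite{GHM} (Theorems 2.5, 2.7, 2.8 and 2.11 there) without using any result of that paper. The hydrodynamic limit and the fluctuations follow from three observations.
\begin{enumerate}
\item The evolution is a random orthogonal map, so it preserves the order between quadratic forms. Hence the covariance matrix stays below a multiple of the identity.
\item A value carried along by the exchanges is pushed by the flow at a speed of order $N^{2-\kappa}$. Subtracting a multiple of the height function cancels this drift. Gronwall's lemma then shows that fourth moments propagate.
\item The square of the centred height is of order $1/N$, and the main term of its drift is the product of two neighbouring centred variables. Hence this product vanishes in space-time average.
\end{enumerate}
The hydrodynamic limit is then read off from Duhamel's formula, with no tightness argument and no study of limit points. The proof makes no distinction between $\kappa>1$ and $\kappa=1$, and it gives convergence in $L^1$ rather than in mean. It therefore also yields the law of large numbers for the energy at $\kappa=1$ and the full Ornstein--Uhlenbeck limit, both left open in \cite{GHM}.

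Pointwise correlations are needed only for the rate of convergence of the mean energy. For that part we follow the scheme of \cite{GHM} in a shortened form, and we obtain the rate $1/N$. The auxiliary fourth-moment bound of \cite{GHM} does not hold as stated (Remark~\ref{rem:counter}); observation (2) takes its place.

\subsection*{Related works and open problems}
Conditioning on the noise to obtain a linear evolution is a known source of moment bounds for Gaussian initial laws and their mixtures \cite{BKLL,Si}. Observation (1) is a variant for arbitrary initial laws. Height functions are standard for weakly asymmetric systems \cite{BG}, and removing a fast drift by a corrector is the idea of \cite{KV}. Observation (3) is a discrete Tanaka formula; quadratic fields are used in a similar way, at equilibrium, in \cite{BGJ}. We have not found the corrector in (2) in the literature. A law of large numbers for the energy was proved in \cite{Be} for a chain with a continuous noise, and recently in \cite{KOS}, by Wigner functions, for a pinned chain with velocity flips. We do not address the hydrodynamics for $\kappa<1$ or the fluctuations of the energy.

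\subsection*{Organization of the paper}
Section~\ref{sec:model} states the theorems and the key estimates. Sections~\ref{sec:hydro} and~\ref{sec:fluct} deduce the hydrodynamic limit and the fluctuations from the three estimates above, which are proved in Section~\ref{sec:estimates}. Section~\ref{sec:corr} contains the pointwise bounds.

\subsection*{Notation}
Let $\T_N=\mathbb Z/N\mathbb Z$ and $\T=\mathbb R/\mathbb Z$. For $f:\T_N\to\mathbb R$ put $\Av(f)=N^{-1}\sum_xf(x)$, $\|f\|_4^4=\Av(f^4)$, $f^+(x)=f(x+1)$ and
\[
\nabla^Nf=N(f^+-f),\quad \nabla^N_-f(x)=\nabla^Nf(x-1),\quad
\widetilde\nabla^N=\tfrac12(\nabla^N+\nabla^N_-),\quad \Delta^N=\nabla^N\nabla^N_-.
\]
These operators also act on functions on $\T$, with step $1/N$. A function $G$ on $\T$ is viewed on $\T_N$ as $x\mapsto G(x/N)$. We write $\cT_t=e^{t\Delta}$ for the heat semigroup on $\T$, and $\langle\cdot,\cdot\rangle$ for the pairing of a function or a measure with a test function. Let $(\psi_z)_{z\in\mathbb Z}$ be the real trigonometric basis of $L^2(\T)$ and $\gamma_z=1+4\pi^2z^2$. The space $H^{-m}$ has norm $\|\cV\|_{-m}^2=\sum_z\gamma_z^{-m}\cV(\psi_z)^2$. A bar denotes centring by the expectation. Constants $C$ do not depend on $N$ or on $t\in[0,T]$. They may depend on a fixed test function, unless that dependence is displayed.

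\section{Model description and main results}\label{sec:model}

\subsection{The microscopic model}
Fix $T>0$, $\alpha\in\mathbb R$ and $\kappa\ge1$. Set $\alpha_N=\alpha N^{-\kappa}$, $a_N=N\alpha_N$ and $a=\lim_N a_N$, so that $a=\alpha$ if $\kappa=1$ and $a=0$ otherwise. We always take $N$ large; in particular $N\ge4$ and $|\alpha_N|\le1$. The process $\eta_t\in\mathbb R^{\T_N}$ has initial law $\mu_N$, expectation $\E$ and generator
\[
L_NF(\eta)=N^2\sum_x\big(F(\eta^{x,x+1})-F(\eta)\big)+\alpha_NN^2\sum_x\big(\eta(x+1)-\eta(x-1)\big)\partial_xF(\eta),
\]
where $\eta^{x,x+1}$ is $\eta$ with the values at $x$ and $x+1$ exchanged. Thus each bond rings at rate $N^2$, and $\partial_t\eta=2a_N\widetilde\nabla^N\eta$ between rings. The quantities
\[
\theta=\Av(\eta_t),\qquad \cE=\Av(\eta_t^2)
\]
do not depend on $t$. We write $D_t=\eta_t^+-\eta_t$, and note that $\Av(D_t^2)\le4\cE$ and $\|D_t\|_\infty^2\le4N\cE$. Directly from the generator,
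\begin{equation}\label{eq:gen}
L_N\eta=\cG_N\eta,\qquad L_N\eta^2=\Delta^N\eta^2+2a_N\nabla^N_-(\eta\eta^+),\qquad\text{where }\ \cG_N=\Delta^N+2a_N\widetilde\nabla^N.
\end{equation}
The operator $\cG_N$ generates the walk that jumps by $\pm1$ at rates $N^2(1\pm\alpha_N)$, so it obeys the maximum principle.

\subsection{Main results}
\subsubsection{Assumptions on the initial measure}
Let $v^N_t(x)=\E[\eta_t(x)]$, $e^N_t(x)=\E[\eta_t(x)^2]$ and, for $x\ne y$, $\varphi^N_t(x,y)=\E[\bar\eta_t(x)\bar\eta_t(y)]$.

\begin{assumption}\label{ass}
There is a constant $K$ such that, for all large $N$,
\begin{gather}
\E[\cE^2]\le K,\label{eq:A1}\\
\|v_0^N\|_\infty,\ \|\nabla^Nv_0^N\|_\infty,\ \|e_0^N\|_\infty,\ \|\nabla^Ne_0^N\|_\infty\le K,\qquad \|\varphi_0^N\|_\infty\le K/N.\label{eq:A2}
\end{gather}
\end{assumption}

This follows from \cite[Assumption 2.1]{GHM}. Indeed, the norm $\|\eta_0^2\|_{-1,N}^2$ bounded there is a sum of nonnegative Fourier terms, and its zero mode is $\cE^2$. Since $\partial_tv^N_t=\cG_Nv^N_t$ and $\nabla^N$ commutes with $\cG_N$,
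\begin{equation}\label{eq:vbound}
\|v^N_t\|_\infty\le K,\qquad\|\nabla^Nv^N_t\|_\infty\le K\qquad\text{for all }t\ge0.
\end{equation}

The empirical measures are defined by $\langle\pi^{v,N}_t,G\rangle=\Av(\eta_tG)$ and $\langle\pi^{e,N}_t,G\rangle=\Av(\eta_t^2G)$. Let $v_0,e_0$ be bounded measurable functions on $\T$, and let $\sigma\in\{v,e\}$. We say that $\mu_N$ is \emph{associated} to $\sigma_0$ if $\langle\pi_0^{\sigma,N},G\rangle\to\langle\sigma_0,G\rangle$ in probability for all $G\in C(\T)$. We say that $\mu_N$ has \emph{mean profile} $\sigma_0$ if the expectations converge. By \eqref{eq:A1}, association implies convergence in $L^1$, so it is the stronger property.

\subsubsection{Hydrodynamic limit}
The hydrodynamic equations are
\begin{equation}\label{eq:hdl}
\partial_tv=\Delta v+2a\nabla v,\qquad\partial_te=\Delta e+2a\nabla(v^2).
\end{equation}
Solving for each Fourier coefficient shows that the unique weak solution with data $(v_0,e_0)$ is
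\begin{equation}\label{eq:mild}
v_t=(\cT_tv_0)(\cdot+2at),\qquad
\langle e_t,G\rangle=\langle e_0,\cT_tG\rangle-2a\int_0^t\langle v_s^2,\nabla\cT_{t-s}G\rangle\,ds.
\end{equation}

\begin{theorem}\label{thm:hydro}
Let Assumption~\ref{ass} hold, and fix $t\in[0,T]$ and $G\in C(\T)$. If $\mu_N$ is associated to $v_0$, then $\langle\pi_t^{v,N},G\rangle\to\langle v_t,G\rangle$ in $L^1$. If it is also associated to $e_0$, then $\langle\pi_t^{e,N},G\rangle\to\langle e_t,G\rangle$ in $L^1$.
\end{theorem}

This contains \cite[Theorems 2.5 and 2.7]{GHM}, where a Sobolev index enters only through the choice of path space. The next result contains \cite[Theorem 2.8]{GHM}, which concerns Gaussian product measures.

\begin{theorem}\label{thm:rate}
Let $\kappa=1$ and $v_0,e_0\in C^\infty(\T)$. Suppose that $v_0^N=v_0$ and $e_0^N=e_0$ on $\T_N$, and that $\|\varphi_0^N\|_\infty\le K/N$. Then
\[
\sup_{t\le T}\max_{x\in\T_N}|e^N_t(x)-e_t(x/N)|\le C/N.
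\]
\end{theorem}

\subsubsection{Non-equilibrium fluctuations}
The volume fluctuation field, in the frame that moves with the volume, is
\[
\cV^N_t(f)=\frac1{\sqrt N}\sum_x\bar\eta_t(x)\,f\Big(\frac xN+2a_Nt\Big).
\]
Let $\cM^N$ be its Dynkin martingale, see \eqref{eq:dynkin}. With $\chi=e-v^2$, put
\[
Q_t(f)=\int_0^t\!\!\int_\T2\chi_s(u-2as)\,(\nabla f(u))^2\,du\,ds.
\]

\begin{theorem}\label{thm:fluct}
Let $m>5/2$ and let Assumption~\ref{ass} hold. Suppose that $\mu_N$ has mean profiles $v_0,e_0$ and that $\cV_0^N$ converges in law in $H^{-m}$. Let $f,g\in C^\infty(\T)$.
\begin{itemize}
\item[a)] The sequence $(\cV^N,\cM^N)$ is tight in $D([0,T],H^{-m})^2$. Every limit point $(\cV,\cM)$ has continuous paths, and $\cM$ is a mean-zero martingale for the filtration of $(\cV,\cM)$.
\item[b)] For every $t\le T$, $\lim_N\E[\langle\cM^N(f)\rangle_t]=Q_t(f)$.
\item[c)] Every limit point satisfies
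\begin{equation}\label{eq:limit}
\cV_t(f)=\cV_0(f)+\int_0^t\cV_s(\Delta f)\,ds+\cM_t(f)=\cV_0(\cT_tf)+\cM^{(t)}_t(f),
\end{equation}
where $\cM^{(t)}_r(f)=\int_0^rd\cM_s(\cT_{t-s}f)$, $r\le t$, is a continuous mean-zero martingale. Both $\cM_t(f)$ and $\cM_t^{(t)}(f)$ are uncorrelated with $\cV_0(g)$.
\item[d)] If $\mu_N$ is associated to $v_0,e_0$, then the whole sequence converges in law. The limit $\cM$ is Gaussian and independent of $\cV_0$, with $\langle\cM(f)\rangle_t=Q_t(f)$. In particular, if $\mu_N$ is the invariant product of Gaussian laws with mean $\rho$ and variance $1/\beta$, then $\cV$ is the stationary solution of
\[
\partial_t\cV=\Delta\cV+\sqrt{2/\beta}\;\nabla\dot{\mathcal W},
\]
where $\dot{\mathcal W}$ is a space-time white noise.
\end{itemize}
\end{theorem}

\begin{remark}
This is \cite[Theorem 2.11]{GHM}, with d) extended beyond equilibrium. We have made three points of that statement precise. First, the link between $\mu_N$ and $(v_0,e_0)$ is implicit there; for a)--c) we use the weaker of the two notions. Second, the martingale in the semigroup formula is the one built from the test function $\cT_{t-s}f$, as in the proof given there. Third, when $\kappa=1$ the frame must move in the direction dictated by \eqref{eq:mild}, and it shifts the argument of $\chi$. The field printed in \cite{GHM} has the opposite sign and is the deterministic translate $\cV^N_t(f(\cdot-4a_Nt))$ of ours.
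\end{remark}

\subsubsection{The key estimates}
Theorems~\ref{thm:hydro} and~\ref{thm:fluct} rest on the following three propositions.

\begin{proposition}\label{prop:var}
Under \eqref{eq:A2}, for all $f:\T_N\to\mathbb R$ and $t\le T$,
\[
\E\Big[\Big(\sum_xf(x)\bar\eta_t(x)\Big)^2\Big]\le(2K+4K^2T)\sum_xf(x)^2.
\]
\end{proposition}

\begin{proposition}\label{prop:four}
There is $C=C(\alpha,T)$ such that $\E\big[\|\eta_t\|_4^4\,\big|\,\eta_0\big]\le C\|\eta_0\|_4^4$ for all $t\le T$ and every initial configuration.
\end{proposition}

\begin{proposition}\label{prop:repl}
Under Assumption~\ref{ass}, for $t\le T$ and $G\in C^\infty([0,t]\times\T)$,
\[
\E\Big|\int_0^t\Av(\bar\eta_s\bar\eta_s^+G_s)\,ds\Big|\le\frac C{\sqrt N}.
\]
\end{proposition}

The last estimate is \cite[Theorem 2.14]{GHM}. We use it only for Theorem~\ref{thm:rate}.

\begin{theorem}\label{thm:corr}
Under \eqref{eq:A2}, $\sup_{t\le T}\|\varphi_t^N\|_\infty\le C/N$.
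\end{theorem}

\begin{remark}\label{rem:counter}
Theorem 2.13 of \cite{GHM} asserts that Assumption 2.1 there makes $\E\int_0^T\|\eta_s\|_4^4\,ds$ bounded. This fails in general. Take independent symmetric signs, and multiply the value at one uniformly chosen site by $N^{1/3}$. This law satisfies that assumption and is associated to $(0,1)$. Exchanges preserve $\|\eta\|_4$, and $|\partial_t\|\eta\|_4^4|\le8|\alpha_N|N^2\|\eta\|_4^4$ along the flow. So $\|\eta_t\|_4^4\ge e^{-8|\alpha|t}N^{1/3}$ when $\kappa\ge2$. (In the proof in \cite{GHM}, the dissipative term carries a factor $K_N(0)$, which is of order $1/N$.) The hydrodynamic limit needs only $\|\eta_t\|_4^4=o(N)$, and Proposition~\ref{prop:four} provides this.
\end{remark}

\section{Hydrodynamic limit}\label{sec:hydro}
We first record two facts about Dynkin martingales $M$. Their predictable quadratic variation grows at rate $N^2$ times the sum over bonds of the squared jumps. Moreover, conditioning on $\eta_0$ and using the Cauchy--Schwarz inequality twice,
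\begin{equation}\label{eq:mart}
\E[\langle M\rangle_t\,|\,\eta_0]\le\cE\,\E[Y\,|\,\eta_0]\quad\Longrightarrow\quad\E|M_t|\le\E[\cE]^{1/2}\,\E[Y]^{1/2}.
\end{equation}
Given $\eta_0$, all the variables to which we apply Dynkin's formula have moments of every order.

\subsection{The volume}
Suppose that $\mu_N$ has mean profile $v_0$. The functions $v_0^N$ are uniformly bounded and Lipschitz. By the Arzel\`a--Ascoli theorem, $v_0$ has a continuous version and $\|v_0^N-v_0\|_\infty\to0$. If $w$ is a smooth solution of the first equation in \eqref{eq:hdl}, Taylor's formula and the maximum principle give
\begin{equation}\label{eq:vrate}
\sup_{t\le T}\|v_t^N-w_t\|_\infty\le\|v_0^N-w_0\|_\infty+C(w)\big(N^{-1}+|a_N-a|\big).
\end{equation}
Approximating $v_0$ uniformly by smooth functions $w_0$, we get $\sup_{t\le T}\|v^N_t-v_t\|_\infty\to0$. By Proposition~\ref{prop:var}, the variance of $\langle\pi_t^{v,N},G\rangle$ is at most $C\|G\|_\infty^2/N$. This proves the first half of Theorem~\ref{thm:hydro}.

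It also identifies the energy current. For smooth $G$,
\begin{equation}\label{eq:current}
\int_0^t\Av(\eta_s\eta_s^+G_s)\,ds\longrightarrow\int_0^t\langle v_s^2,G_s\rangle\,ds\qquad\text{in }L^1.
\end{equation}
Indeed, write $\eta=v^N+\bar\eta$ and expand. The deterministic term converges to the right-hand side. The two linear terms vanish by Proposition~\ref{prop:var} and \eqref{eq:vbound}, and the quadratic term vanishes by Proposition~\ref{prop:repl}.

\subsection{The energy}
The following lemma completes the proof of Theorem~\ref{thm:hydro}.

\begin{lemma}\label{lem:energy}
Let $G\in C(\T)$ and $t\le T$. If $\mu_N$ has mean profiles $v_0,e_0$, then $\E\langle\pi_t^{e,N},G\rangle\to\langle e_t,G\rangle$. If $\mu_N$ is associated to $v_0,e_0$, then $\langle\pi_t^{e,N},G\rangle\to\langle e_t,G\rangle$ in $L^1$.
\end{lemma}

\begin{proof}
Since $\pi^{e,N}_t$ has total mass $\cE$, we may assume that $G$ is smooth. Put $G_s=\cT_{t-s}G$. Dynkin's formula, \eqref{eq:gen} and Taylor's formula give
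\[
\langle\pi_t^{e,N},G\rangle=\langle\pi_0^{e,N},\cT_tG\rangle-2a_N\int_0^t\Av(\eta_s\eta_s^+\nabla G_s)\,ds+M_t+O(\cE/N).
\]
By \eqref{eq:current} and \eqref{eq:mild}, the right-hand side without $M_t$ converges to $\langle e_t,G\rangle$, in mean or in $L^1$ according to the hypothesis. The martingale has
\[
\langle M\rangle_t=\frac1N\int_0^t\Av\Big(\big((\eta_s^+)^2-\eta_s^2\big)^2(\nabla^NG_s)^2\Big)ds\le\frac CN\int_0^t\|\eta_s\|_4^4\,ds.
\]
Let $Y_N=\|\eta_0\|_\infty^2/N\le\cE$. Proposition~\ref{prop:four} gives $\E[\langle M\rangle_t\,|\,\eta_0]\le C\cE Y_N$, so $\E|M_t|\le C\,\E[Y_N]^{1/2}$ by \eqref{eq:mart}. In particular $M_t$ is integrable with mean zero, which proves the first claim.

Now assume association and fix $\varepsilon>0$. Since $e_0$ is bounded, there are finitely many continuous functions $F_i\ge0$ with $\max_iF_i\ge1$ on $\T$ and $\langle e_0,F_i\rangle\le\varepsilon$. Then $Y_N\le\max_i\langle\pi_0^{e,N},F_i\rangle$, so $\limsup_N\E[Y_N]\le\varepsilon$. Hence $M_t\to0$ in $L^1$.
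\end{proof}

\section{Non-equilibrium fluctuations}\label{sec:fluct}

\subsection{Auxiliary martingales}
Fix $f\in C^\infty(\T)$ and set $\cA_Nf=\Delta^Nf+2a_N(\nabla f-\widetilde\nabla^Nf)$. Since $\bar\eta_t$ has drift $\cG_N\bar\eta_t$,
\begin{equation}\label{eq:dynkin}
\cM^N_t(f)=\cV^N_t(f)-\cV^N_0(f)-\int_0^t\cV^N_s(\cA_Nf)\,ds
\end{equation}
is a martingale. With $G^N_s=f(\cdot+2a_Ns)$, an exchange at the bond $(x,x+1)$ changes it by $-N^{-3/2}D_{s-}(x)\nabla^NG^N_s(x)$. So its jumps are at most $2\|\nabla f\|_\infty\sqrt\cE/N$ in size, and
\begin{equation}\label{eq:qv}
\frac d{ds}\langle\cM^N(f)\rangle_s=\Av\big(D_s^2(\nabla^NG_s^N)^2\big)\le4\|\nabla f\|_\infty^2\,\cE.
\end{equation}
Taylor's formula gives $\|\cA_Nf\|_\infty\le2\|\Delta f\|_\infty$ and $\|\cA_Nf-\Delta f\|_\infty\to0$. Proposition~\ref{prop:var} gives
\begin{equation}\label{eq:Vbound}
\E[\cV^N_s(g)^2]\le C\|g\|_\infty^2\qquad\text{for all }g\in C(\T),\ s\le T.
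\end{equation}

\subsection{Proof of item a)}
Let $X^N$ be either $\cV^N$ or $\cM^N$. By \eqref{eq:dynkin}--\eqref{eq:Vbound} and the inequalities of Doob and Cauchy--Schwarz,
\begin{equation}\label{eq:sup}
\E\Big[\sup_{t\le T}X^N_t(f)^2\Big]\le C\|f\|_{C^2}^2,\qquad
\E\Big[\big(X^N_{(\tau+\varepsilon)\wedge T}(f)-X^N_\tau(f)\big)^2\Big]\le C\varepsilon\|f\|_{C^2}^2
\end{equation}
for every stopping time $\tau\le T$. By Aldous' criterion \cite[Chapter 4]{KL}, the real processes $X^N(f)$ are tight. Their limit points are continuous, because the jumps vanish. Since $\|\psi_z\|_{C^2}\le C\gamma_z$,
\[
\E\Big[\sup_{t\le T}\sum_{|z|>n}\gamma_z^{-m}X^N_t(\psi_z)^2\Big]\le C\sum_{|z|>n}\gamma_z^{2-m},
\]
which tends to $0$ as $n\to\infty$, uniformly in $N$, because $m>5/2$. Thus $X^N$ is uniformly close to its finite-dimensional projections, and so it is tight in $D([0,T],H^{-m})$ with continuous limit points. The first bound in \eqref{eq:sup} gives uniform integrability, so the martingale property passes to the limit.

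\subsection{Proof of item b)}
Put $F_s=(\nabla f(\cdot+2as))^2$. Then $(\nabla^NG^N_s)^2\to F_s$ uniformly on $[0,T]\times\T$. Expanding $D_s^2$ in \eqref{eq:qv},
\[
\langle\cM^N(f)\rangle_t=2\int_0^t\langle\pi_s^{e,N},F_s\rangle\,ds-2\int_0^t\Av(\eta_s\eta_s^+F_s)\,ds+o(1)\,\cE.
\]
By Lemma~\ref{lem:energy}, dominated convergence and \eqref{eq:current}, this converges in mean to $2\int_0^t\langle e_s-v_s^2,F_s\rangle\,ds=Q_t(f)$. Under association, the same argument gives
\begin{equation}\label{eq:qvL1}
\langle\cM^N(f)\rangle_t\longrightarrow Q_t(f)\qquad\text{in }L^1.
\end{equation}

\subsection{Proof of item c)}
By \eqref{eq:Vbound}, we may replace $\cA_Nf$ by $\Delta f$ in \eqref{eq:dynkin} with an error that vanishes in $L^2$. Passing to the limit gives the first identity in \eqref{eq:limit}. For $f=\psi_z$ this is a scalar linear equation, and variation of constants gives, for $r\le t$,
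\begin{equation}\label{eq:voc}
\cV_r(\cT_{t-r}\psi_z)-\cV_0(\cT_t\psi_z)=\int_0^re^{-4\pi^2z^2(t-s)}\,d\cM_s(\psi_z)=\cM^{(t)}_r(\psi_z).
\end{equation}
A smooth $f$ has rapidly decaying coefficients in the basis $(\psi_z)$. By \eqref{eq:sup} and Fatou's lemma, the corresponding series of identities \eqref{eq:voc} converges in $L^2$, uniformly in $r$. Its sum defines the continuous martingale $\cM^{(t)}(f)$, and $r=t$ gives the second identity in \eqref{eq:limit}. Finally, a square-integrable martingale that starts from $0$ is orthogonal to every square-integrable variable measurable at time $0$, and in particular to $\cV_0(g)$.

\subsection{Proof of item d)}
We use Burkholder's inequality in the form
\[
\mathbb E\Big[\sup_{t\le T}M_t^4\Big]\le C\,\mathbb E\Big[\langle M\rangle_T^2+\sup_{t\le T}(M_t-M_{t-})^4\Big],
\]
valid for martingales with $M_0=0$ \cite{LLP}. By \eqref{eq:qv}, the bound on the jumps and \eqref{eq:A1}, it shows that $\cM_t^N(f)$ is bounded in $L^4$. Together with \eqref{eq:qvL1}, this implies that $\cM_t(f)^2-Q_t(f)$ is a martingale for every limit point. By polarization, all the brackets of the continuous martingales $\cM(\psi_z)$ are deterministic. By L\'evy's characterization, $\cM$ is Gaussian and independent of $\cV_0$. Then \eqref{eq:voc} determines the law of $(\cV,\cM)$, so the whole sequence converges.

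The invariant measure satisfies Assumption~\ref{ass} and is associated to $(\rho,\rho^2+1/\beta)$, so $\chi=1/\beta$. The field $\cV^N_0$ is centred Gaussian with covariance $\beta^{-1}\Av(fg)$, and it converges to a white noise of variance $1/\beta$. This completes the proof of Theorem~\ref{thm:fluct}.\qed

\begin{remark}
Items a), c) and the equilibrium case of d) also hold for $0<\kappa<1$. The proofs of Proposition~\ref{prop:var}, a) and c) use only $\alpha_N\to0$. In equilibrium, the middle term of \eqref{eq:qv} is an average of $1$-dependent variables, so it tends to $2\beta^{-1}\int_\T(\nabla f)^2$ in $L^2$, uniformly in $s$. This gives \eqref{eq:qvL1} directly.
\end{remark}

\section{Proof of the key estimates}\label{sec:estimates}

\subsection{The covariance: proof of Proposition~\ref{prop:var}}
View configurations as column vectors, and let $w_x=\mathbf 1_{\{x+1\}}-\mathbf 1_{\{x\}}$. An exchange acts by the reflection $P_x=I-w_xw_x^\top$, and the flow is generated by the antisymmetric matrix $B=2a_N\widetilde\nabla^N$. Hence $\eta_t=U_t\eta_0$, where $U_t$ is a random orthogonal matrix independent of $\eta_0$. For a symmetric matrix $R$,
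\[
\E[U_tRU_t^\top]=e^{t\cL}R,\qquad\text{where }\ \cL R=N^2\sum_x(P_xRP_x-R)+BR+RB^\top.
\]
Thus $e^{t\cL}$ preserves the order of quadratic forms and fixes $I$.

Write $v=v_t^N$, so that $\partial_tv=N^2\sum_x(P_xv-v)+Bv$. Then
\[
\cL(vv^\top)-\partial_t(vv^\top)=N^2\sum_x(P_xv-v)(P_xv-v)^\top .
\]
Therefore the covariance matrix $\Gamma_t=\E[\eta_t\eta_t^\top]-vv^\top$ solves
\begin{equation}\label{eq:cov}
\partial_t\Gamma_t=\cL\Gamma_t+R_t,\qquad R_t=\sum_x\big(\nabla^Nv_t^N(x)\big)^2w_xw_x^\top.
\end{equation}
We have $R_t\le4K^2I$ by \eqref{eq:vbound}. Also $\Gamma_0\le2KI$, since the absolute row sums of $\Gamma_0$ are at most $2K$ by \eqref{eq:A2}. Duhamel's formula gives $\Gamma_t\le(2K+4K^2t)I$.\qed

\subsection{The height function}
Let $h_0$ be the function on $\T_N$ with $\Av(h_0)=0$ and $\nabla^N_-h_0=\eta_0-\theta$. Let $h_t$ follow the flow $\partial_th=Bh$ between rings. When the bond $(x,x+1)$ rings, let $h(x)$ increase by $D(x)/N$, with $D$ evaluated just before the ring, and leave the other heights unchanged. Both rules preserve the relation
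\begin{equation}\label{eq:height}
N\big(h_t(x)-h_t(x-1)\big)=\eta_t(x)-\theta.
\end{equation}
Since $ND=\Delta^Nh$, the drift of $h$ is $\cG_Nh$.

By \eqref{eq:height}, each difference $h_t(x)-h_t(y)$ is a linear form in $\eta_t$ with coefficients at most $1/N$ in absolute value. The same is then true of $h_t(x)-\Av(h_t)$. In particular,
\begin{equation}\label{eq:osc}
\|h_t-\Av(h_t)\|_\infty\le\Av(|\eta_t|)\le\sqrt\cE .
\end{equation}
Under \eqref{eq:A2}, Proposition~\ref{prop:var} bounds the variance of this linear form by $C/N$. The average $\Av(h_t)$ is a martingale starting from $0$, whose quadratic variation grows at rate $\Av(D_t^2)/N\le4\cE/N$. Hence, under \eqref{eq:A2},
\begin{equation}\label{eq:hvar}
\E[\bar h_t(x)^2]\le C/N.
\end{equation}

\subsection{The fourth moment: proof of Proposition~\ref{prop:four}}
Take $\eta_0$ deterministic. The dynamics commutes with the addition of constants and $|\theta|\le\|\eta_0\|_4$, so we may assume $\theta=0$. Define
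\[
\zeta(x)=\eta(x)-\frac{a_N}2\big(h(x-1)+h(x)\big).
\]
By \eqref{eq:height}, $N(h(x+1)-h(x-1))=\eta(x)+\eta(x+1)$. It follows that a ring of the bond $(x,x+1)$ replaces the pair $(\zeta(x),\zeta(x+1))$ by
\[
\big(\zeta(x+1)+\alpha_N\eta(x),\ \ \zeta(x)-\alpha_N\eta(x+1)\big)
\]
and changes no other value. It also follows that, between rings,
\[
\partial_t\zeta(x)=\alpha_NN^2\big(\eta(x+1)-\eta(x-1)\big)-\frac{a_N^2}2\big(\eta(x-1)+2\eta(x)+\eta(x+1)\big).
\]
So the drift of $\sum_x\zeta(x)^4$ is the sum over $x$ of
\[
N^2\Big[\big(\zeta(x)+\alpha_N\eta(x-1)\big)^4+\big(\zeta(x)-\alpha_N\eta(x+1)\big)^4-2\zeta(x)^4\Big]+4\zeta(x)^3\,\partial_t\zeta(x).
\]
The terms of order $\alpha_NN^2$ cancel exactly. Every other term is a monomial of degree four in $\zeta$ and $\eta$, with coefficient $O(\alpha_N^2N^2)=O(1)$. By Young's inequality,
\begin{equation}\label{eq:gron}
\frac d{dt}\E\|\zeta_t\|_4^4\le C\,\E\big[\|\zeta_t\|_4^4+\|\eta_t\|_4^4\big].
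\end{equation}
Since $\Av(\zeta_t)=-a_N\Av(h_t)$, the bound \eqref{eq:osc} gives
\[
\|\eta_t-\zeta_t+\Av(\zeta_t)\|_\infty\le|a_N|\sqrt\cE\le|\alpha|\,\|\eta_0\|_4 .
\]
Thus $\|\eta_t\|_4\le2\|\zeta_t\|_4+|\alpha|\|\eta_0\|_4$. Since $\Av(\zeta_0)=0$, we also have $\|\zeta_0\|_4\le(1+|\alpha|)\|\eta_0\|_4$. Gronwall's lemma applied to \eqref{eq:gron} finishes the proof.\qed

\subsection{The replacement: proof of Proposition~\ref{prop:repl}}
Let $\xi=\nabla^N_-\bar h=\bar\eta-\bar\theta$. By Proposition~\ref{prop:var}, $\E[\bar\eta_s(x)^2]\le C$ and $\E[\bar\theta^2]\le C/N$. Replacing $\bar\eta$ by $\xi$ in the statement therefore costs $O(N^{-1/2})$.

The drift of $\bar h^2$ is $2\bar h\,\cG_N\bar h+D^2$. Moreover,
\[
2\bar h\,\cG_N\bar h=\cG_N(\bar h^2)-(1+\alpha_N)(\xi^+)^2-(1-\alpha_N)\xi^2,\qquad
D=\xi^+-\xi+N^{-1}\nabla^Nv^N.
\]
So this drift equals $\cG_N(\bar h^2)-2\xi\xi^++r$, where $\E|r_s(x)|\le C/N$ by \eqref{eq:vbound} and $|\alpha_N|\le|\alpha|/N$. Dynkin's formula for $\Av(G_s\bar h_s^2)$ now reads
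\[
2\int_0^t\Av(\xi_s\xi_s^+G_s)\,ds=\Av(G_0\bar h_0^2)-\Av(G_t\bar h_t^2)
+\int_0^t\Av\big(\bar h_s^2\,(\partial_s+\cG_N^\top)G_s+r_sG_s\big)ds+M_t.
\]
By \eqref{eq:hvar}, each term on the right other than $M_t$ is $O(1/N)$ in $L^1$. A ring of the bond $(x,x+1)$ changes $M$ by $N^{-2}G(x)D(x)\big(2\bar h(x)+D(x)/N\big)$. Using $\|D\|_\infty^2\le4N\cE$, we get
\[
\langle M\rangle_t\le C\cE\int_0^t\big(\Av(\bar h_s^2)+\cE/N^2\big)\,ds.
\]
By \eqref{eq:mart} and \eqref{eq:hvar}, $\E|M_t|\le CN^{-1/2}$.\qed

\section{Bounds on the two-point correlation function}\label{sec:corr}
As in \cite{GHM}, we bound the correlations by the gradient of the variance profile, and that gradient by the correlations. The quadratic test function below is also adapted from there. We need one standard fact, in which $\|\cdot\|$ is the operator norm on $\ell^\infty(\T_N)$:
\begin{equation}\label{eq:heat}
\|\nabla^Ne^{t\Delta^N}\|=\|\nabla^N_-e^{t\Delta^N}\|\le t^{-1/2},\qquad
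\|\Delta^Ne^{t\Delta^N}\|\le\min(4N^2,2/t).
\end{equation}
To see it, write $e^{t\Delta^N}f(x)=\mathbb E f(x+Z-Z')$, where $Z,Z'$ are independent Poisson variables of mean $\lambda=N^2t$. Shifting $Z$ by one amounts to inserting the weight $Z/\lambda$, and $\mathbb E|Z/\lambda-1|\le\lambda^{-1/2}$. This gives the first bound. Applying it twice at time $t/2$ gives the bound $2/t$, and the bound $4N^2$ is trivial.

\begin{proof}[Proof of Theorem~\ref{thm:corr}]
Let $\chi^N_t(x)=\Gamma_t(x,x)$ and $c_t(x)=\varphi^N_t(x,x+1)$. Put
\[
\Phi=\sup_{t\le T}\|\varphi_t^N\|_\infty,\qquad X=\sup_{t\le T}\|\nabla^N\chi_t^N\|_\infty .
\]
Both are finite for each $N$. On the diagonal, \eqref{eq:cov} reads
\[
\partial_t\chi^N=\Delta^N\chi^N+(\nabla^Nv^N)^2+(\nabla^N_-v^N)^2+2a_N\nabla^N_-c .
\]
Apply $\nabla^N$ to Duhamel's formula. By \eqref{eq:A2}, \eqref{eq:vbound} and \eqref{eq:heat},
\begin{equation}\label{eq:X}
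X\le C+C\Phi\int_0^T\min(4N^2,2/s)\,ds\le C+C\Phi\log N.
\end{equation}

Off the diagonal, \eqref{eq:cov} reads $\partial_t\varphi^N=\mathscr L\varphi^N+g_t$. Here $\mathscr L$ generates two particles that jump by $\pm1$ at rates $N^2(1\pm\alpha_N)$ and may not share a site. The source is supported on the set $\mathcal D$ of neighbouring pairs, where
\[
g_t(x,x+1)=g_t(x+1,x)=a_N\nabla^N\chi_t^N(x)-\big(\nabla^Nv^N_t(x)\big)^2 .
\]
Indeed, $P_x$ leaves the entry $\Gamma(x,x+1)$ unchanged by symmetry, and the two terms of $(B\Gamma+\Gamma B^\top)(x,x+1)$ that fall on the diagonal add up to $a_N\nabla^N\chi^N(x)$. Thus $|g_t|\le C(1+X)\mathbf 1_{\mathcal D}$.

Let $b(x,y)=k(N-k)$, where $k\in\{1,\dots,N-1\}$ is congruent to $y-x$. Under $\mathscr L$, the variable $k$ jumps by $\pm1$ at rate $2N^2$ each, with the jumps to $0$ and $N$ suppressed. Hence $\mathscr Lb=-4N^2+2N^2(N-1)\mathbf 1_{\mathcal D}$. Since $0\le b\le N^2$, for $t\le T$ we get
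\[
\int_0^te^{s\mathscr L}\mathbf 1_{\mathcal D}\,ds=\frac{e^{t\mathscr L}b-b+4N^2t}{2N^2(N-1)}\le\frac CN .
\]
Duhamel's formula gives $\Phi\le C(1+X)/N$. With \eqref{eq:X} this becomes $\Phi\le C/N+C\Phi N^{-1}\log N$, and the last term is absorbed for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
The hypotheses imply \eqref{eq:A2}, and the solution $(v,e)$ is smooth. Let $d_t=e^N_t-e_t$ on $\T_N$, so that $d_0=0$. By \eqref{eq:gen}, \eqref{eq:hdl} and Taylor's formula,
\[
\partial_td=\Delta^Nd+2\alpha\nabla^N_-j+O(1/N),\qquad j_t=c_t+v^N_t(v^N_t)^+-v_t^2 .
\]
Theorem~\ref{thm:corr} and \eqref{eq:vrate} give $\|j_t\|_\infty\le C/N$. By Duhamel's formula and \eqref{eq:heat},
\[
\|d_t\|_\infty\le\frac CN\int_0^t(1+s^{-1/2})\,ds\le\frac CN .\qedhere
\]
\end{proof}

Deleting $c_t$ from this proof gives the same bound for the solution of the closed discrete system \cite[(3.1)]{GHM}.

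\end{document}
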